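\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\title{On the Triviality of Cores in Yetter-Drinfel'd Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{\baselineskip}{-0.3em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kashina and Sommerh\"auser conjectured that the core of a group-like element in a finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over a finite abelian group is always trivial. We disprove this conjecture and determine all groups for which it holds: They are the groups in which every Sylow $p$-subgroup has order at most~$p^2$ or is cyclic of order~$16$. We also show that all cores are completely trivial if and only if the order of the group is squarefree.
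\end{abstract}

\section*{Introduction}
Let $A$ be a finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over the group ring of a finite abelian group~$G$, over an algebraically closed field of characteristic zero. Then $A$ has a basis of group-like elements, but this basis need not be closed under multiplication. To study this failure, Y.~Sommerh\"auser attached in~\cite{SoTriv} to every group-like element~$\eta$ a subalgebra of~$A$, its core. The core is a Yetter-Drinfel'd Hopf algebra over a subquotient~$G_\eta$ of~$G$, the index group. It is called trivial if its quasisymmetry is the flip, and completely trivial if $G_\eta$ acts and coacts trivially on it.

If $G$ has prime order, all cores are completely trivial (cf.~\cite{SoYp}, Prop.~6.7). In~\cite{KS}, Y.~Kashina and Y.~Sommerh\"auser found eight-dimensional examples over $\Z_2\times\Z_2$ with cores that are trivial, but not completely trivial, and they conjectured in Paragraph~4.4 there that every core is trivial. The subsequent articles~\cite{KS2} and~\cite{KS3} treat the biproducts and the isomorphism classes of these examples. We know of no earlier work that decides the conjecture. Here we decide it for every group:

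\begin{thm}
Let $G$ be a finite abelian group, and consider the cores of all group-like elements in all finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebras over its group ring.
\begin{enumerate}
\item These cores are all trivial if and only if, for every prime~$p$, the Sylow $p$-subgroup of~$G$ has order at most~$p^2$ or is cyclic of order~$16$.
\item These cores are all completely trivial if and only if $|G|$ is squarefree.
\end{enumerate}
Whenever one of these conditions on~$G$ fails, there is a corresponding counterexample of dimension~$2|G|$ in which $G_\eta=G$.
\end{thm}

So the conjecture is false over~$\Z_8$ and~$\Z_{32}$, but true over~$\Z_{16}$. The smallest counterexamples have dimension~$16$, and they exist over each abelian group of order~$8$. Triviality cannot be restored by iteration either: There are arbitrarily long chains of nontrivial cores, each of which is the core of an element of the preceding one.

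After the preliminaries in Section~\ref{Sec:Prelim}, we construct in Section~\ref{Sec:Systems} a Yetter-Drinfel'd Hopf algebra from a certain family of functions on~$G$, which we call a pentagon system. Section~\ref{Sec:First} gives pentagon systems defined by cubic polynomials; these already disprove the conjecture. Section~\ref{Sec:Second} gives pentagon systems defined by the $p$-adic dilogarithm. The positive results are proved in Section~\ref{Sec:Cores}, by means of a partition of the index group into cosets. Section~\ref{Sec:Class} combines the two directions.

Our starting point is the theory of cores from~\cite{SoTriv}, in the dual form given in~\cite{KS}, Sec.~4. The condition that defines pentagon systems is modeled on the pentagon identity for the quantum dilogarithm (cf.~\cite{FK}; \cite{W}). Versions of that identity for a single function on a self-dual abelian group appear in~\cite{AK}, for local fields in~\cite{GK}, and for finite groups in~\cite{RW}. The extension of degree two in Paragraph~\ref{Double} is reminiscent of the construction in~\cite{TY}. No result from these last six articles is used.

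The base field~$K$ is algebraically closed of characteristic zero throughout. Abelian groups are written additively, except for character groups. We write~$\Z_n$ for~$\Z/n\Z$ and~$G_p$ for the Sylow $p$-subgroup of~$G$. Statements carry the number of the paragraph that contains them.

\section{Preliminaries} \label{Sec:Prelim}
\subsection{} \label{YD}
In this section, $G$ is a finite abelian group with character group~$\hat G$. A Yetter-Drinfel'd module over~$K[G]$ is a $G$-graded vector space with an action $g\mapsto\phi_g$ of~$G$ that preserves degrees. The grading is equivalent to the action of~$\hat G$ in which $\psi_\gamma$ multiplies elements of degree~$x$ by~$\gamma(x)$. For $a$ of degree~$x$, the quasisymmetry is $\sigma(a\ot b)=\phi_x(b)\ot a$. The coproduct of a Yetter-Drinfel'd Hopf algebra~$A$ is an algebra homomorphism to~$A\hot A$, where
\[(a\ot b)(a'\ot b')=a\,\phi_x(a')\ot bb' \qquad\text{if $b$ has degree~$x$.}\]
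The antipode satisfies $S\mu=\mu(S\ot S)\sigma$ and $\Delta S=(S\ot S)\sigma\Delta$, where $\mu$ is the multiplication, and it maps a group-like element to its inverse. In a Yetter-Drinfel'd bialgebra, a convolution inverse of the identity is automatically linear and colinear (cf.~\cite{KS}, Lem.~1.2). We will also use that, in a coalgebra spanned by group-like elements, every right coideal is spanned by group-like elements.

\subsection{} \label{Bichar}
Let $\theta\colon G\times G\to K^\times$ be a nondegenerate symmetric bicharacter. As in~\cite{KS}, Par.~1.3 and~1.4, it turns every $G$-module, with action denoted by a dot, into a Yetter-Drinfel'd module: An element~$a$ has degree~$x$ if $h.a=\theta(x,h)^{-1}a$ for all $h\in G$. Then $G$-linear maps are colinear, and
\[\sigma(a\ot b)=\frac1{|G|}\sum_{g,h\in G}\theta(g,h)\;g.b\ot h.a.\]
For elements of degrees~$x$ and~$y$, this is $\theta(x,y)^{-1}\,b\ot a$. We call a subgroup isotropic if $\theta$ restricts to~$1$ on it.

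There is a function $q\colon G\to K^\times$ with
\[q(x+y)=q(x)q(y)\theta(x,y),\qquad q(-x)=q(x).\]
Indeed, decompose~$G$ into cyclic groups with generators~$g_i$, and choose square roots~$q_i$ of~$\theta(g_i,g_i)$, of odd order whenever $g_i$ has odd order. Then we can take $q(\sum x_ig_i)=\prod_i q_i^{x_i^2}\prod_{i<j}\theta(g_i,g_j)^{x_ix_j}$.

\subsection{} \label{CoreDef}
Let $A$ be a finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$, and let $\eta\in A$ be group-like. Denote by~$T_\eta$ and~$Q_\eta$ the stabilizers of~$\eta$ in~$G$ and~$\hat G$, and by $T_\eta^\perp\subset\hat G$ and $Q_\eta^\perp\subset G$ their annihilators. The index group is $G_\eta=Q_\eta^\perp/(T_\eta\cap Q_\eta^\perp)$, and its order~$m$ is the index of~$\eta$. Put
\[O_\eta=\{\phi_g(\eta)\mid g\in Q_\eta^\perp\},\qquad M=\Span(O_\eta).\]
If the group-like element~$\eta'$ occurs in~$S(\eta)$ with a nonzero coefficient, the core~$C$ of~$\eta$ is the span of the group-like elements that occur in~$\eta\eta'$. We need the following results of~\cite{SoTriv}, Sec.~3, which are stated in this form in~\cite{KS}, Par.~4.1 and~4.2:

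\begin{prop}\leavevmode
\begin{enumerate}
\item $C$ does not depend on~$\eta'$. It is a unital subalgebra of dimension~$m$ that is stable under the antipode.
\item $C$ is fixed elementwise by~$T_\eta$ and~$Q_\eta$, and is stable under~$Q_\eta^\perp$ and~$T_\eta^\perp$.
\item $O_\eta=\{\psi_\gamma(\eta)\mid\gamma\in T_\eta^\perp\}$.
\item $M=C\eta=\eta C$.
\end{enumerate}
\end{prop}

\subsection{} \label{IndexGroup}
Abbreviate $\Gamma=G_\eta$. The elements fixed by~$T_\eta$ and~$Q_\eta$ form a subalgebra that contains~$C$ and~$M$, and whose degrees lie in~$Q_\eta^\perp$. So $\Gamma$ acts on this subalgebra, and grades it if we reduce the degrees modulo $T_\eta\cap Q_\eta^\perp$. This does not change the quasisymmetry. Restriction maps~$T_\eta^\perp$ onto~$\hat\Gamma$, so that $C$ and~$M$ are $\Gamma$-graded subspaces. It is with this structure that $C$ is a Yetter-Drinfel'd Hopf algebra over~$K[\Gamma]$, and complete triviality refers to this structure.

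\begin{lem}
There is an isomorphism $\hat\Gamma\to\Gamma$, $\gamma\mapsto g$, such that $\psi_\gamma=\phi_g$ on both~$M$ and~$C$.
\end{lem}
\begin{proof}
The two groups act simply transitively on~$O_\eta$, and their actions commute. So $\psi_\gamma(\eta)=\phi_g(\eta)$ defines an isomorphism with $\psi_\gamma=\phi_g$ on~$M$. For $c\in C$, apply both maps to $c\eta\in M$ and cancel~$\phi_g(\eta)$.
\end{proof}

\section{Pentagon systems} \label{Sec:Systems}
\subsection{} \label{SysDef}
In this section, $G$ is a finite abelian group with a nondegenerate symmetric bicharacter~$\theta$. Annihilators are taken with respect to~$\theta$, and $G$-modules are viewed as Yetter-Drinfel'd modules as in Paragraph~\ref{Bichar}. The group acts on the functions $E\colon G\to K^\times$ with $E(0)=1$ by
\[(g.E)(s)=E(s+g)/E(g).\]
For two such functions, we put
\[\hat F(a)=\frac1{|G|}\sum_{b\in G}\theta(a,b)F(b),\qquad
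\kappa(E,F)=\sum_{a\in G}E(a)\hat F(a)=\kappa(F,E).\]

\begin{defn}
A pentagon system is a $G$-stable set~$Y$ of such functions, whose values are roots of unity, with the following properties:
\begin{enumerate}
\item $Y$ contains the constant function~$1$ and is a basis of the space of all functions from~$G$ to~$K$.
\item $\kappa(g.E,F)=\kappa(E,g.F)$ for all $E,F\in Y$ and all $g\in G$.
\end{enumerate}
Its kernel~$Z$ is the kernel of the action of~$G$ on~$Y$. The system is called nontrivial if $Z^\perp$ is not isotropic.
\end{defn}

The characters of~$G$ form a pentagon system with $Z=G$. Given pentagon systems for~$(G_1,\theta_1)$ and~$(G_2,\theta_2)$, the functions $E_1(s_1)E_2(s_2)$ form a pentagon system for the orthogonal sum, and its kernel is the product of the two kernels.

\subsection{} \label{Bialg}
Fix a pentagon system~$Y$. Let $C$ be the algebra of functions from~$Y$ to~$K$, with the action $(g.c)(E)=c(g.E)$. For $s\in G$ and $F\in Y$, define $e_s,k_F\in C$ by
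\[e_s(E)=E(s),\qquad k_F(E)=\kappa(E,F).\]
By the first axiom, the~$e_s$ form a basis of~$C$, and so do the $k_F=\sum_a\hat F(a)e_a$. The~$e_s$ are units with $g.e_s=e_{s+g}e_g^{-1}$, and the second axiom says that $g.k_F=k_{g.F}$.

We extend the action to the Laurent polynomial algebra $P=C[t,t^{-1}]$ by $g.t=e_gt$. The units $\eta_s=s.t=e_st$ form a basis of $M=Ct$. Together with~$t^{-1}$, they generate~$P$.

\begin{prop}
$P$ is a cocommutative Yetter-Drinfel'd bialgebra in which all~$\eta_s$ are group-like, all~$Ct^i$ are subcoalgebras, and $\Delta(k_F)=\sigma(k_F\ot k_F)$.
\end{prop}
\begin{proof}
(1) Define $G$-linear maps $\Delta_M\colon M\to M\ot M$ and $\Delta_C\colon C\to C\ot C$ by
\[\Delta_M(\eta_s)=\eta_s\ot\eta_s,\qquad \Delta_C(k_F)=\sigma(k_F\ot k_F)=(1\ot k_F)(k_F\ot1).\]
We claim that, in~$P\hot P$,
\begin{equation}\label{Meas}
\Delta_M(cv)=\Delta_C(c)\Delta_M(v)\qquad(c\in C,\ v\in M).
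\end{equation}
By $G$-linearity, it suffices to treat $v=t$ and $c=k_F$. From the definitions and from Fourier inversion, we have
\[k_{h.F}\,t=F(h)^{-1}\sum_b\theta(b,h)^{-1}\hat F(b)\,\eta_b,\qquad
\sum_a\theta(a,h)^{-1}\hat F(a)=F(h).\]
Substituting $x=a+g$, we therefore get
\begin{align*}
\Delta_C(k_F)(t\ot t)&=(1\ot k_F)(k_Ft\ot t)
=\frac1{|G|}\sum_{g,h,a}\theta(g,h)\hat F(a)\;\eta_{a+g}\ot k_{h.F}\,t\\
&=\frac1{|G|}\sum_{x,h}\theta(x,h)F(h)\;\eta_x\ot k_{h.F}\,t\\
&=\frac1{|G|}\sum_{x,h,b}\theta(x-b,h)\hat F(b)\;\eta_x\ot\eta_b
=\sum_b\hat F(b)\,\eta_b\ot\eta_b.
\end{align*}
The last expression is $\Delta_M(k_Ft)$, which proves~(\ref{Meas}).

(2) The element $t\ot t=(t\ot1)(1\ot t)$ is invertible. Hence (\ref{Meas}) implies that $\Delta_C$ is a unital algebra homomorphism. Because $P$ is commutative and $\theta$ is symmetric, the flip is an antiautomorphism of~$P\hot P$. It fixes the images of~$\Delta_C$ and~$\Delta_M$ elementwise. Applying it to~(\ref{Meas}) shows that $t\ot t$ commutes with~$\Delta_C(C)$. Therefore
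\[\Delta(ct^i)=\Delta_C(c)(t\ot t)^i\]
defines an algebra homomorphism that extends~$\Delta_C$ and~$\Delta_M$, and whose image is fixed elementwise by the flip. It is $G$-linear, as this is true on the~$\eta_s$.

(3) Let $\varepsilon(ct^i)$ be the value of~$c$ at the constant function $1\in Y$. This is a $G$-linear algebra homomorphism with $\varepsilon(\eta_s)=1$. Coassociativity and the counit axioms are equations between algebra homomorphisms. They hold on the~$\eta_s$, and therefore on~$P$.
\end{proof}

\subsection{} \label{Invol}
The next step is the antipode.

\begin{lem}
$P$ is a Yetter-Drinfel'd Hopf algebra.
\end{lem}
\begin{proof}
A group-like element~$\omega$ lies in one of the subcoalgebras~$Ct^i$. Since $\Delta(\omega P)\subset(\omega\ot\omega)\Delta(P)\subset\omega P\ot P$, the space $\omega P\cap M$ is a right coideal of~$M$. It contains $\omega t^{1-i}\neq0$, and therefore one of the units~$\eta_s$. So $\omega$ is invertible. As $P$ is cocommutative, it is pointed. Thus the identity is convolution invertible on the coradical, and hence on~$P$ (cf.~\cite{M}, Lem.~5.2.10).
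\end{proof}

Let $R\colon P\to P$ be the linear map that multiplies elements of degree~$x$ by~$q(x)$, with $q$ as in Paragraph~\ref{Bichar}, and put $J=R\circ S$.

\begin{prop}
$J$ is a $G$-linear bialgebra automorphism with $J^2=\id$ and $J(Ct^i)=Ct^{-i}$.
\end{prop}
\begin{proof}
(1) The identity $q(x+y)\theta(x,y)^{-1}=q(x)q(y)$ turns the two antipode formulas of Paragraph~\ref{YD} into the statements that $J$ reverses products and coproducts in the ordinary sense. It also preserves unit and counit. As $P$ is commutative and cocommutative, $J$ is a bialgebra endomorphism. Because $J(\eta_s)=R(\eta_s^{-1})\in Ct^{-1}$, we have $J(C)\subset C$ and $J(Ct^i)\subset Ct^{-i}$.

(2) The element~$J^2(t)$ is group-like and lies in~$M$, so it equals~$\eta_n$ for some $n\in G$. This means that the inverse of the group-like element $J(t)=R(t^{-1})$ is~$R^{-1}(\eta_n)$, so
\[R^{-1}(\eta_n)\,R(t^{-1})=1.\]
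Since $q(-x)=q(x)$, the left-hand side has the same component of degree zero as $\eta_nt^{-1}=e_n$. Therefore $\frac1{|G|}\sum_g(g.E)(n)=1$ for all $E\in Y$. In characteristic zero, an average of roots of unity equals~$1$ only if all of them equal~$1$. Hence $e_n=e_0$, so $n=0$. Now $J^2$ fixes~$t$, therefore all~$\eta_s$, and therefore all of~$P$.
\end{proof}

\subsection{} \label{Double}
We can now realize~$C$ as a core.

\begin{thm}
Let $Y$ be a pentagon system with kernel~$Z$. There is a cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra~$A$ of dimension~$2|G|$ over~$K[G]$ with a group-like element~$\eta$ that has index group~$G$ and core~$C$. The group-like elements of~$C$ form a $G$-set isomorphic to~$Y$. The core is nontrivial if and only if $Y$ is nontrivial, and it is completely trivial if and only if $Z=G$.
\end{thm}
\begin{proof}
(1) Adjoin to~$P$ an invariant element~$z$ with $z^2=1$ and $za=J(a)z$ for $a\in P$. By Proposition~\ref{Invol}, the skew group algebra $P\oplus Pz$ is a Yetter-Drinfel'd bialgebra in which $z$ is group-like. Since $MzMz=MJ(M)\subset C$, the space
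\[A=C\oplus Mz\]
is a Yetter-Drinfel'd subbialgebra of dimension~$2|G|$.

(2) The group-like elements~$\eta_sz$ form a basis of~$Mz$. The elements $\omega_F=R(k_F)$ form a basis of~$C$, and $g.\omega_F=\omega_{g.F}$. If $k_{F,x}$ is the component of~$k_F$ of degree~$x$, then
\[\Delta(\omega_F)=\sum_{x,y}q(x+y)\theta(x,y)^{-1}\,k_{F,x}\ot k_{F,y}=\omega_F\ot\omega_F.\]
So $A$ has a basis of group-like elements. They are invertible in $P\oplus Pz$, and hence in the finite-dimensional subalgebra~$A$. Thus $A$ has an antipode.

(3) Put $\eta=tz$. The group~$G$ acts freely on the orbit of~$\eta$, and so does~$\hat G$, because $\psi_\gamma=\phi_{-g}$ for $\gamma=\theta(g,\cdot)$. Hence $G_\eta=G$. As $S(\eta)=zt^{-1}\in Mz$, the core lies in $MzMz\subset C$, and it equals~$C$ by dimension.

The kernel of the action on~$C$ is~$Z$, so the degrees that occur in~$C$ generate~$Z^\perp$. The last assertion now follows from the formula for~$\sigma$ in Paragraph~\ref{Bichar}.
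\end{proof}

\section{A first family of examples} \label{Sec:First}
\subsection{} \label{Cubic}
In this section, $G$ and~$\theta$ are as in Section~\ref{Sec:Systems}, and $\xi\colon\Q\to K^\times$ is a homomorphism with kernel~$\Z$. We assume that we are given
\begin{enumerate}
\item a cyclic isotropic subgroup~$N$ of order $d>1$, with annihilator $U=N^\perp$,
\item an element $w\in U$ with $dw\in N$.
\end{enumerate}
The group $G/U\cong\hat N$ is cyclic of order~$d$, and we choose $g\in G$ that generates it. For $c\in U$, we have $\theta(w,c)^d=1$. We choose $r\in\Z$ and $\rho\in\Q$ with
\[\theta(w,w)=\xi(r/d),\qquad \xi(d\rho+rd/2)=\theta(g,w)^d.\]

Consider parameters $u\in\{0,\dots,d-1\}$, $c\in U$, $\lambda\in\Q$, and $j\in\Z$, subject to $\theta(w,c)=\xi(j/d)$. For $s\in\Z$ and $y\in U$, put
\begin{align}
f(s)&=\frac rd\Big(\frac{us^3}6+\frac{u^2s^2}4\Big)+\Big(\rho u+\frac jd\Big)\frac{s^2}2+\lambda s,\notag\\
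E(sg+y)&=\theta(ug+c+usw,\,y)\;\xi(f(s)).\label{CubicE}
\end{align}
Let $Y$ be the set of the functions that arise from those parameters for which (\ref{CubicE}) is a well-defined function on~$G$.

\begin{lem}
$Y$ contains~$1$, is a basis of the space of functions on~$G$, and is $G$-stable.
\end{lem}
\begin{proof}
(1) Formula~(\ref{CubicE}) is well defined if and only if it is unchanged when $(s,y)$ is replaced by $(s+d,y-dg)$. This replacement multiplies the first factor by $\theta(ug+c,g)^{-d}\,\theta(w,g)^{-dus}$. On the other hand,
\[f(s+d)-f(s)=r\,\frac{us(s+u)}2+js+us\Big(d\rho+\frac{rd}2\Big)+d\lambda+\text{const},\]
where the constant depends on neither~$s$ nor~$\lambda$. The first two terms are integers, and the third cancels the factor~$\theta(w,g)^{-dus}$. So well-definedness only prescribes the value of~$\xi(d\lambda)$, which leaves $d$ choices for~$\lambda$ modulo~$\Z$.

Replacing $j$ by $j+d$ multiplies~$E$ by $\xi(s^2/2)=\xi(s/2)$, which can be absorbed in~$\lambda$. Changing~$c$ by an element of~$N$ has no effect. So every pair $(u,c+N)$ contributes $d$ functions, which differ by the characters of~$G/U$. The number of pairs is $d\,|U/N|=|G|/d$. The zero parameters give the function~$1$.

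(2) Suppose that $E$ and~$E'$ belong to different pairs. On every coset of~$U$, they are then multiples of different characters of~$U$, so that $\sum_{x\in G}E(x)/E'(x)=0$. This also holds if they belong to the same pair and differ by a nontrivial character of~$G/U$. Hence $Y$ consists of $|G|$ linearly independent functions.

(3) For $y_0\in U$, we have
\begin{equation}\label{TransU}
(y_0.E)(sg+y)=E(sg+y)\,\theta(w,y_0)^{us},
\end{equation}
which amounts to a change of~$\lambda$. The function~$g.E$ arises from~(\ref{CubicE}) by replacing $c$ by $c+uw$ and $f(s)$ by $f(s+1)-f(1)$. The latter polynomial has the required form, with $j+ru$ in place of~$j$. So $Y$ is $G$-stable.
\end{proof}

\subsection{} \label{CubicPent}
It remains to verify the second axiom and to examine the kernel.

\begin{prop}
$Y$ is a pentagon system. It is nontrivial if $\theta(w,w)\neq1$. For the choice $w=0$, $r=0$, $\rho=1/d$, its kernel is different from~$G$.
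\end{prop}
\begin{proof}
(1) Let $E$ have the data $u,c,j,f$, and let $F$ have the data $v,c',j',f'$. In
\[\kappa(E,F)=\frac1{|G|}\sum_{s\bmod d}\;\sum_{y\in U}\;\sum_{b\in G}\theta(sg+y,b)\,E(sg+y)\,F(b),\]
the summation over~$y$ yields a factor~$|U|$ and restricts~$b$ to $-(ug+c+usw)+N$. For $n\in N$, we have $F(b+n)=F(b)\theta(vg,n)$. So the summation over this coset yields a factor~$d$ and forces $s\equiv-v \pmod d$. As $d|U|=|G|$, we are left with the single term $s=-v$, $y=0$, $b=-ug-(c-uvw)$, which is
\begin{equation}\label{Kappa}
\kappa(E,F)=\theta(g,g)^{uv}\;\theta(c-uvw,\,c'-uvw)^{-1}\;\xi\big(f(-v)+f'(-u)\big).
\end{equation}

(2) For $y_0\in U$, Equations~(\ref{TransU}) and~(\ref{Kappa}) give
\[\kappa(y_0.E,F)/\kappa(E,F)=\theta(w,y_0)^{-uv}.\]
From the description of~$g.E$ in the preceding proof, we get
\begin{align*}
\kappa(g.E,F)/\kappa(E,F)&=\theta(uw,c'-uvw)^{-1}\;\xi\big(f(1-v)-f(1)-f(-v)\big)\\
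&=\xi\Big(\frac{r\,uv(u+v-1)}{2d}-\rho uv-\frac{jv+j'u}d\Big).
\end{align*}
Both quotients are unchanged if $E$ and~$F$ are interchanged. Since $\kappa$ is symmetric, the second axiom holds for~$g$ and for all elements of~$U$. These generate~$G$, so it holds in general.

(3) By~(\ref{TransU}) with $u=1$, all elements of $Z\cap U$ are orthogonal to~$w$. So $w\in(Z\cap U)^\perp=Z^\perp+N$, and $w+n\in Z^\perp$ for some $n\in N$. Because $\theta(w+n,w+n)=\theta(w,w)$, the second assertion follows. In the situation of the third, take $u=1$, $c=0$, and $j=0$. Then $(g.E)(sg+y)=E(sg+y)\,\xi(s/d)$, so $g\notin Z$.
\end{proof}

\subsection{} \label{Eight}
For a concrete case, take $G=\Z_8$ and $\theta(a,b)=\zeta^{ab}$ with $\zeta=\xi(1/8)$. Let $N=\{0,4\}$, $w=2$, $g=1$, $r=1$, and $\rho=1/4$. The system consists of the two characters $1$ and~$(-1)^s$, the two functions of period~$4$ with initial values $(1,\pm1,-1,\mp1)$, and the four functions with $E(s+4)=-E(s)$ and initial values
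\[(1,\zeta^5,\zeta^2,\zeta^3),\quad(1,\zeta^5,\zeta^6,\zeta^7),\quad(1,\zeta,\zeta^2,\zeta^7),\quad(1,\zeta,\zeta^6,\zeta^3).\]
Here $Z=\{0,4\}$, $Z^\perp=2G$, and $\theta(2,2)=-1$. Theorem~\ref{Double} yields a counterexample of dimension~$16$ to the conjecture.

\section{A second family of examples} \label{Sec:Second}
\subsection{} \label{Dilog}
In this section, $p$ is an odd prime, $\OO$ is the ring of $p$-adic integers, and $G=\Z_{p^n}=\OO/p^n\OO$ with $n\ge1$. We choose a character $\chi\colon\OO\to K^\times$ with kernel~$p^n\OO$ and put $\theta(a,b)=\chi(ab)$.

A power series over~$\OO$ is called restricted if its coefficients tend to zero. If $h$ is a $k$-tuple of restricted series in $k$ variables, the map $x\mapsto x+p\,h(x)$ is injective modulo every power of~$p$, by induction on the exponent. It therefore permutes~$G^k$.

With the dilogarithm $\Li(x)=\sum_{j\ge1}x^j/j^2$, we define
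\[f(u,s)=\frac{\Li(pue^{ps})-\Li(pu)}{p^2}=\sum_{j,k\ge1}\frac{j^{k-2}p^{j+k-2}}{k!}\,u^js^k.\]
Since the valuation of~$k!$ is at most $(k-1)/2$, the coefficient of~$u^js^k$ has valuation at least $(j+k-2)/2$. So $f(u,s)=us(1+p\,h(u,s))$ with a restricted series~$h$. In particular, $E_u(s)=\chi(f(u,s))$ is well defined for $u,s\in G$.

\begin{lem}
The functions~$E_u$, for $u\in G$, form a basis of the space of functions on~$G$. We have $E_0=1$ and $g.E_u=E_{ue^{pg}}$.
\end{lem}
\begin{proof}
We can write $f(u,s)-f(u',s)=(u-u')(s+p\,h'(s))$ with a restricted series~$h'$. The second factor permutes~$G$, so $\sum_sE_u(s)/E_{u'}(s)=0$ for $u\neq u'$. This proves the first assertion. The last one follows from $f(u,s+g)-f(u,g)=f(ue^{pg},s)$.
\end{proof}

\subsection{} \label{DilogPent}
We evaluate~$\kappa$ by the $p$-adic method of stationary phase.

\begin{prop}
The~$E_u$ form a pentagon system, which is nontrivial if $n\ge3$.
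\end{prop}
\begin{proof}
(1) We have $\kappa(E_u,E_v)=p^{-n}\sum_{a,b\in G}\chi(\Phi(a,b))$, where
\[\Phi(a,b)=ab+f(u,a)+f(v,b).\]
Since $\partial_sf(u,s)=-p^{-1}\log(1-pue^{ps})$, both partial derivatives of~$\Phi$ vanish at the point $(a_0,b_0)\in\OO^2$ defined by
\[e^{pa_0}=\frac{1-pv}{1-p^2uv},\qquad e^{pb_0}=\frac{1-pu}{1-p^2uv}.\]
With $\Phi_0=\Phi(a_0,b_0)$, there are therefore restricted series $h_1(a)$ and~$h_2(b)$ such that
\[\Phi(a_0+a,b_0+b)=\Phi_0+ab+ph_1a^2+ph_2b^2.\]
By Hensel's lemma, there is a restricted series $\alpha(a,b)\equiv1\pmod p$ that satisfies $\alpha^2-\alpha+p^2h_1h_2=0$. Then
\[ab+ph_1a^2+ph_2b^2=a'b',\qquad a'=\alpha a+ph_2b,\quad b'=b+ph_1\alpha^{-1}a.\]
The map $(a,b)\mapsto(a',b')$ permutes~$G^2$, and $\sum_{a',b'}\chi(a'b')=p^n$. Hence $\kappa(E_u,E_v)=\chi(\Phi_0)$.

(2) Consider~$\Phi_0$ as a restricted series in~$u$ and~$v$. Because $(a_0,b_0)$ is a critical point, we have
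\[u\,\partial_u\Phi_0=(u\,\partial_uf)(u,a_0)
=\frac{\log(1-pu)-\log(1-pue^{pa_0})}{p^2}=\frac{\log(1-p^2uv)}{p^2}.\]
By symmetry, $v\,\partial_v\Phi_0$ has the same value. As $\Phi_0$ has no constant term, we get $\Phi_0=-p^{-2}\Li(p^2uv)$, which is Abel's five-term relation. Thus $\kappa(E_u,E_v)$ depends only on the product~$uv$, and the second axiom follows from Lemma~\ref{Dilog}.

(3) The same lemma shows that $Z=p^{n-1}G$. So $Z^\perp=pG$, which is not isotropic if $n\ge3$.
\end{proof}

\section{The structure of cores} \label{Sec:Cores}
\subsection{} \label{Stable}
In this section, $G$ is any finite abelian group, and $A$, $\eta$, $C$, $M$, $m$, and~$\Gamma$ are as in Paragraphs~\ref{CoreDef} and~\ref{IndexGroup}. Degrees refer to the $\Gamma$-grading, and $a_{[g]}$ denotes the component of~$a$ of degree $g\in\Gamma$. We write $\eta_g=\phi_g(\eta)$, and $M_X=\Span\{\eta_g\mid g\in X\}$ for $X\subset\Gamma$.

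We begin by showing that, contrary to a remark at the end of~\cite{KS}, Par.~4.2, the core is always a Yetter-Drinfel'd submodule of~$A$.

\begin{lem}
$C$ is stable under~$\phi_g$ and~$\psi_\gamma$ for all $g\in G$ and all $\gamma\in\hat G$.
\end{lem}
\begin{proof}
Let $f$ be one of these maps. The group-like element $\eta'=f(\eta)$ has the same stabilizers as~$\eta$, and we have
\[\Delta(\eta\eta')=\sum_{g\in\Gamma}\eta\,\phi_g(\eta')\ot\eta_{[g]}\eta'.\]
The~$\phi_g(\eta')$ form a basis of~$f(M)$. The~$\eta_{[g]}$ form a basis of~$M$, because $\hat\Gamma$ acts simply transitively on~$O_\eta$. So the left tensor factors form a basis of~$\eta f(M)$, and the right ones form a basis of~$M\eta'$. By cocommutativity, these two spaces coincide. By Proposition~\ref{CoreDef}, this means that $\eta f(C)\eta'=\eta C\eta'$, so $f(C)=C$.
\end{proof}

\subsection{} \label{Blocks}
By Lemma~\ref{IndexGroup}, the groups $\Gamma$ and~$\hat\Gamma$ have the same orbits on the group-like elements of~$C$. For such an element~$\omega$, let $D_\omega$ be the span of its orbit, and let $L_\omega\subset\Gamma$ be the annihilator of its stabilizer in~$\hat\Gamma$. As $D_\omega$ is a transitive permutation module for~$\hat\Gamma$, the component~$\omega_{[g]}$ is nonzero exactly for $g\in L_\omega$, and these components form a basis of~$D_\omega$.

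We define the block~$B_\omega\subset\Gamma$ as the set of all~$h$ for which $\eta_h$ occurs in~$\omega\eta$. The next lemma refines, for the product~$\omega\eta$, the description of products in~\cite{KS}, Prop.~4.1.

\begin{lem}
$B_\omega$ is a coset of~$L_\omega$, and $D_\omega M_X=M_{B_\omega+X}$ for all $X\subset\Gamma$. The blocks correspond bijectively to the orbits, and they form a partition of~$\Gamma$.
\end{lem}
\begin{proof}
Write $\omega\eta=\sum_{h\in B_\omega}\lambda_h\eta_h$. Applying the coproduct, we get
\[\sum_{h\in B_\omega}\lambda_h\,\eta_h\ot\eta_h=\sum_{g\in L_\omega}\omega\eta_g\ot\omega_{[g]}\eta.\]
On each side, the left tensor factors are linearly independent, and so are the right ones. Comparing the right factors gives $M_{B_\omega}=D_\omega\eta$. So $B_\omega$ has $|L_\omega|$ elements and depends only on the orbit. Comparing the left factors gives $\omega\eta_g\in M_{B_\omega}$ for $g\in L_\omega$. But in $\omega\eta_g=\phi_g(\phi_{-g}(\omega)\eta)$, all~$\eta_h$ with $h\in B_\omega+g$ occur. Hence $B_\omega+L_\omega=B_\omega$, and $B_\omega$ is a coset.

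Applying~$\phi_h$ to $D_\omega\eta=M_{B_\omega}$ yields $D_\omega\eta_h=M_{B_\omega+h}$, which proves the second claim. The last one holds because $c\mapsto c\eta$ is a bijection from~$C$ to~$M$.
\end{proof}

The block of the unit element is~$\{0\}$. We call a subgroup of~$\Gamma$ saturated if it is a union of blocks, and we denote by~$k_\omega$ the order of~$B_\omega$ in~$\Gamma/L_\omega$.

\begin{cor}
$L_\omega$ is saturated, and $1\in(D_\omega)^{k_\omega}$.
\end{cor}
\begin{proof}
By the lemma, $(D_\omega)^{k_\omega}\eta=M_{L_\omega}$. This space contains~$\eta$, which proves the second claim. Since $D_\omega$ is a graded $\Gamma$-stable subcoalgebra, the same is true of its powers. So $(D_\omega)^{k_\omega}$ is spanned by orbits, and $L_\omega$ is the union of their blocks.
\end{proof}

\subsection{} \label{Invariant}
Let $N$ be the set of all $n\in\Gamma$ for which $\{n\}$ is a block. For $n\in N$, the corresponding group-like element~$x_n$ is invariant, has degree zero, and satisfies $x_n\eta=\eta_n$. Consequently $x_nv=\phi_n(v)$ for all $v\in M$, and $x_n$ has the same order as~$n$.

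We also note the following consequence of the formula for the product in~$A\hot A$: If $\omega$ and~$\omega'$ are group-like elements of~$C$ and $L_\omega$ fixes~$\omega'$, then $\omega\omega'$ is group-like.

\begin{lem}
Let $n\in N$. Then $n$ acts trivially on~$C$, and $x_n$ is central in~$C$. If $n\in L_\omega$, then $k_\omega n=0$.
\end{lem}
\begin{proof}
For $c\in C$, we have $\eta c\in M$, so $\eta_n\phi_n(c)=x_n\eta c=\eta_nc$. Hence $\phi_n(c)=c$. This in turn gives $x_nc\eta=\phi_n(c\eta)=cx_n\eta$, so $x_n$ is central.

If $n\in L_\omega$, the group-like element~$x_n\omega$ has the block $B_\omega+n=B_\omega$. So $x_n\omega=\phi_h(\omega)$ for some $h\in\Gamma$. As $x_n$ is invariant, $\phi_h$ acts on~$D_\omega$ as multiplication by~$x_n$. As $x_n$ is central, $\phi_h$ then acts on~$(D_\omega)^{k_\omega}$ as multiplication by~$x_n^{k_\omega}$. This space contains~$1$, which is fixed by~$\phi_h$. Therefore $x_n^{k_\omega}=1$.
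\end{proof}

This leads to a version of Cauchy's theorem:

\begin{prop}
If the prime~$p$ divides the order of a saturated subgroup~$\Sigma$, then $\Sigma\cap N$ contains an element of order~$p$.
\end{prop}
\begin{proof}
We use induction on~$|\Sigma|$. Choose $g\in\Sigma$ of order~$p$, and let $B_\omega=g+L_\omega$ be the block that contains it. If $L_\omega=0$, then $g\in N$. Otherwise, $g\notin L_\omega$, because $\{0\}$ is a block. So $k_\omega=p$, and $L_\omega$ is a proper subgroup of~$\Sigma$. It is saturated and nonzero, so by induction it contains an element $n\in N$ of prime order. The lemma gives $pn=0$.
\end{proof}

\subsection{} \label{CubeFree}
Let $W\subset\Gamma$ be the sum of all~$L_\omega$, i.e., the subgroup generated by the degrees that occur in~$C$. The automorphisms of~$C$ induced by~$\hat\Gamma$ form a group isomorphic to~$\hat W$. By Lemma~\ref{IndexGroup}, $\Gamma$ induces the same automorphisms. So $\Gamma$ acts on~$C$ through a quotient of order~$|W|$. The core is trivial if and only if $W$ acts trivially on it, and completely trivial if and only if $W=0$.

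\begin{thm}
Let $p$ be a prime. If $p^2\nmid m$, then $W_p=0$. If $p^3\nmid m$, then $W_p$ acts trivially on~$C$. In particular, a core of squarefree dimension is completely trivial, and a core of cubefree dimension is trivial.
\end{thm}
\begin{proof}
Suppose that $W_p\neq0$. Then $p$ divides the order of some~$L_\omega$. By Corollary~\ref{Blocks} and Proposition~\ref{Invariant}, there is $n\in W\cap N$ of order~$p$. It lies in the kernel of the action on~$C$, which has order~$m/|W|$. So $p\,|W_p|$ divides~$m$, and in particular $p^2\mid m$. If $p^3\nmid m$, then $|W_p|=p$, so $W_p$ is generated by~$n$.
\end{proof}

\subsection{} \label{Primary}
The primes can be separated. Let $C_p$ be the span of the group-like elements of~$C$ whose blocks lie in~$\Gamma_p$.

\begin{lem}
$\Gamma_p$ is saturated, and $C_p$ is a subalgebra of dimension~$|\Gamma_p|$. The group~$W_p$ is the sum of the~$L_\omega$ with $\omega\in C_p$. Moreover, $C_p$ is stable under~$G$ and~$\hat G$.
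\end{lem}
\begin{proof}
(1) If $B_\omega$ meets~$\Gamma_p$, then $k_\omega$ is a power of~$p$. For every prime~$\ell$ that divides~$|L_\omega|$, Proposition~\ref{Invariant} provides $n\in N\cap L_\omega$ of order~$\ell$, and then $k_\omega n=0$ by Lemma~\ref{Invariant}. So $\ell=p$, and $B_\omega\subset\Gamma_p$.

(2) By Lemma~\ref{Blocks}, we now have $C_pM_X=M_{\Gamma_p+X}$ for all $X\subset\Gamma$. This shows that $C_p$ is a subalgebra of dimension~$|\Gamma_p|$, and that $C$ is the product of these subalgebras. Since the degrees occurring in~$C_p$ lie in~$\Gamma_p$, the assertion about~$W_p$ follows.

(3) Let $f$ be one of the maps $\phi_g$ or~$\psi_\gamma$. By Lemma~\ref{Stable}, $f(C_p)$ is a subalgebra of~$C$ that is spanned by orbits. So $f(C_p)\eta=M_X$ for a union~$X$ of blocks, and $M_{X+X}=f(C_p)M_X=M_X$. Hence $X$ is a subgroup of order~$|\Gamma_p|$. This forces $X=\Gamma_p$ and $f(C_p)=C_p$.
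\end{proof}

\subsection{} \label{Sixteen}
We now treat the exceptional group.

\begin{prop}
If $G_2$ is cyclic of order~$16$, then $W_2$ acts trivially on~$C$.
\end{prop}
\begin{proof}
(1) By Theorem~\ref{CubeFree}, we may assume that the cyclic group~$\Gamma_2$ has order~$8$ or~$16$, and the proof of that theorem shows that $W_2\neq\Gamma_2$. The group~$\Gamma_2$ acts on~$C$ through a cyclic group of order~$|W_2|$. If $W_2\subset4\Gamma_2$, this order is at most~$4$, and so $4\Gamma_2$ acts trivially. It therefore suffices to exclude the case $W_2=2\Gamma_2$.

In that case, Lemma~\ref{Primary} provides a group-like element $\omega\in C_2$ with $L_\omega=2\Gamma_2$. Its orbit has $|\Gamma_2|/2$ elements. As this is a power of~$2$, the group~$\Gamma_2$ acts transitively on it.

(2) Suppose that $|\Gamma_2|=8$. Then either $Q_\eta^\perp\cap G_2=2G_2$, or else $G_2\subset Q_\eta^\perp$ and $|T_\eta\cap G_2|=2$. In the first case, let $f=\phi_g$ for a generator~$g$ of~$G_2$. In the second case, let $f=\psi_\gamma$ for a generator~$\gamma$ of the Sylow $2$-subgroup of~$\hat G$; then $\gamma^2$ generates the Sylow $2$-subgroup of~$T_\eta^\perp$. In view of Lemma~\ref{IndexGroup}, $f^2$ acts on~$C$ in both cases like a generator of~$\Gamma_2$.

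By Lemma~\ref{Primary}, $f$ permutes the eight group-like elements of~$C_2$. Its square has a cycle of length~$4$, so $f$ is a cycle of length~$8$. This contradicts $f(1)=1$.

(3) Suppose that $\Gamma_2=\Z_{16}$. The stabilizer of~$\omega$ in~$\Gamma_2$ is~$\{0,8\}$. So $4\notin N$ by Lemma~\ref{Invariant}, while $8\in N$ by Proposition~\ref{Invariant}. Put $x=x_8$. The block containing~$4$ lies in~$\Gamma_2$, is not a singleton, and does not contain~$0$. So it is~$\{4,12\}$. Let $z$ be a group-like element with this block. Its orbit is~$\{z,xz\}$, so $2\Gamma_2$ fixes~$z$. Because $L_z=\{0,8\}$ acts trivially on~$C$, the elements $z^2$ and~$z\omega$ are group-like.

Write $z\eta=a\eta_4+b\eta_{12}$, where $ab\neq0$. Then
\[z^2\eta=a\,\phi_4(z\eta)+b\,\phi_{12}(z\eta)=(a^2+b^2)\eta_8+2ab\,\eta_0.\]
So the block of~$z^2$ contains~$0$, which means that $z^2=1$.

(4) Continuing with this case, let $y$ be either $x$ or~$z$. Since $B_y\subset L_\omega$, the group-like element~$y\omega$ has the block~$B_\omega$. So $y\omega=\phi_h(\omega)$ for some $h\in\Z_{16}$, and
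\[\phi_{2h}(\omega)=\phi_h(y)\,y\,\omega\in\{\omega,x\omega\}.\]
Hence $\phi_{4h}(\omega)=\omega$, so $h$ is even. Then $\phi_h(y)=y$, and the same formula gives $\phi_{2h}(\omega)=\omega$, so $h$ is divisible by~$4$. The three distinct elements $\omega$, $x\omega$, and~$z\omega$ therefore lie in $\{\omega,\phi_4(\omega)\}$, which is impossible.
\end{proof}

\section{The classification} \label{Sec:Class}
\subsection{} \label{Main}
In this section, $G$ is a finite abelian group and $\xi$ is as in Paragraph~\ref{Cubic}. Unless we specify another bicharacter, $\Z_n$ carries the bicharacter $\xi(ab/n)$. We first prove the theorem stated in the introduction.

\begin{proof}
(1) The index of a group-like element divides~$|G|$. So the two conditions are sufficient by Theorem~\ref{CubeFree} and Proposition~\ref{Sixteen}.

For their necessity, we use Theorem~\ref{Double}. It suffices to construct a suitable pentagon system on a direct factor of~$G$, because we can multiply it with the system of characters on a complement, as in Paragraph~\ref{SysDef}.

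(2) If $p^2$ divides~$|G|$, then $G$ has a direct factor $\Z_{p^n}$ with $n\ge2$ or a direct factor $\Z_p\times\Z_p$. On the latter, we use the bicharacter $\xi((ab'+a'b)/p)$ for the pairs $(a,b)$ and~$(a',b')$. Both groups then have an isotropic subgroup of order~$p$. The last assertion of Proposition~\ref{CubicPent} gives a system whose kernel is a proper subgroup, and hence a core that is not completely trivial.

(3) Suppose that $|G_p|\ge p^3$ and $G_p\not\cong\Z_{16}$. We claim that $G$ has one of the following direct factors:
\begin{enumerate}
\item[(a)] $\Z_{p^n}$, where $n=3$ or $n\ge5$;
\item[(b)] $\Z_{p^4}$, where $p$ is odd;
\item[(c)] $G'\times\Z_d$, where $(G',d)$ is $(\Z_p\times\Z_p,p)$, $(\Z_{p^2},p)$, $(\Z_{16},2)$, or $(\Z_{16},4)$;
\item[(d)] $\Z_{d^2}\times\Z_{d^2}$, where $d=p$ or $d=4$.
\end{enumerate}
Indeed, if neither (a) nor~(b) occurs, all cyclic factors of~$G_p$ have order $p$, $p^2$, or~$16$. Then there are at least two of them, and at least three if all have order~$p$. This leads to (c) or~(d).

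(4) In case~(b), Proposition~\ref{DilogPent} gives a nontrivial system. In the other cases, we apply Proposition~\ref{CubicPent}, for which we need $N$ and~$w$ with $\theta(w,w)\neq1$.

In case~(a), let $a=\lceil n/3\rceil$, so that $2a<n\le3a$. Take $d=p^a$, $N=p^{n-a}\Z_{p^n}$, and $w=p^a$. Then $w\in N^\perp$ and $dw\in N$, and $\theta(w,w)\neq1$ because $2a<n$.

In case~(c), take the orthogonal sum of the two factors, with the bicharacter from Step~(2) if $G'=\Z_p\times\Z_p$. The group~$G'$ has a cyclic isotropic subgroup~$N$ of order~$d$, and we let $w$ be the generator~$1$ of~$\Z_d$.

In case~(d), take the nondegenerate bicharacter
\[\theta\big((a,b),(a',b')\big)=\xi\Big(\frac{ab'+a'b+dbb'}{d^2}\Big).\]
Let $w=(0,1)$, and let $N$ be generated by~$dw$. Then $\theta(w,w)=\xi(1/d)$, so that $w\in N^\perp$ and $N$ is isotropic of order~$d$.
\end{proof}

\subsection{} \label{Minimal}
The examples are as small as possible.

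\begin{cor}
Nontrivial cores of dimension~$m$ exist if and only if $m$ is not cubefree. For such~$m$, the least dimension of a Yetter-Drinfel'd Hopf algebra with a nontrivial core of dimension~$m$ is~$2m$. In particular, the smallest counterexamples to the conjecture have dimension~$16$.
\end{cor}
\begin{proof}
By Theorem~\ref{CubeFree}, the dimension of a nontrivial core is not cubefree. If $p^3\mid m$, the main theorem applied to $\Z_p^3\times\Z_{m/p^3}$ gives an example of dimension~$2m$. In general, if $m>1$, the orbits in~$C$ have fewer than $m$ elements, because $1\in C$. So the orbit~$O_\eta$, which has $m$ elements, is disjoint from~$C$, and $\dim A\ge2m$.
\end{proof}

\subsection{} \label{Iterated}
Finally, we show that no fixed number of iterations makes all cores trivial.

\begin{prop}
For every $k\ge1$ and every odd prime~$p$, there is a finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over a cyclic $p$-group with a sequence of $k$ group-like elements, all with nontrivial cores, in which every element after the first lies in the core of its predecessor.
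\end{prop}
\begin{proof}
Let $n=2^{k+1}-1$, and apply Theorem~\ref{Double} to the system from Section~\ref{Sec:Second}. The core~$C$ of~$\eta$ has a basis of group-like elements~$\omega_u$, for $u\in G=\Z_{p^n}$, with $g.\omega_u=\omega_{ue^{pg}}$. Let $C^{(i)}$ be the span of the~$\omega_u$ with $p^i\mid u$. If $u$ has valuation $i<n$, then $\omega_u$ has the stabilizer~$p^{n-1-i}G$. Its orbit therefore has $p^{n-1-i}$ elements, and its $G$-degrees form the group~$p^{i+1}G$.

Suppose that $2i+2<n$. Then $p^{i+1}G$ is not isotropic, so the quasisymmetry on~$C^{(i)}$ is not the flip. Moreover, $\omega_{p^i}$ has the index group $p^{i+1}G/p^{n-1-i}G$, of order~$p^{n-2i-2}$. Its core lies in~$C$, contains~$1$, and is $G$-stable by Lemma~\ref{Stable}. So it is spanned by $G$-orbits with fewer than $p^{n-2i-2}$ elements. Hence it is contained in~$C^{(2i+2)}$, and it equals this space by dimension.

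Now take~$\eta$, followed by the elements~$\omega_{p^i}$ with $i=2^l-2$ for $l=1,\dots,k-1$. Their cores are the spaces~$C^{(2^l-2)}$ for $l=1,\dots,k$, and all of these are nontrivial.
\end{proof}

\end{document}
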